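\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Monge-Ampère equations on reflexive polytopes]{A short proof of the solvability criterion for Monge-Ampère equations on reflexive polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andreasson and Hultgren characterized, in terms of optimal transport, the measures for which the real Monge-Ampère equation attached to a reflexive polytope and a height function has a solution. We give a short proof of their theorem, including uniqueness. The main step is to extend a subgradient from a facet to the ambient space by the Hahn-Banach theorem, and then move it along the normal of the facet. This makes affine charts and local-to-global arguments unnecessary. The proof also shows that the optimal transport plan is unique whenever the equation is solvable.
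\end{abstract}

\maketitle

\section{Introduction}
Fix $d\geq 1$, a lattice $M$ of rank $d+1$ with dual lattice $N$, and a reflexive polytope $\Delta\subset M_\bR$. A \emph{height function} is a map $h:\Delta\cap M\to\bZ$ which vanishes at the origin and is positive elsewhere. It determines a degenerating family of anticanonical hypersurfaces in the toric variety of $\Delta$, as well as a polytope
$$ \Delta_h^\vee=\{n\in N_\bR:\langle m,n\rangle\leq h(m)\text{ for all } m\in\Delta\cap M\}. $$
One approach to the metric SYZ conjecture for such families, initiated by Y.~Li \cite{LiFermat}, is to solve a real Monge-Ampère equation on the boundary of $\Delta_h^\vee$. Andreasson and Hultgren \cite{AH} determined exactly when this is possible. The purpose of this note is to give a short proof of their result.

We keep the notation of \cite{AH}. Thus $A=\partial\Delta$ and $B=\partial\Delta^\vee_h$. The letter $\sigma$ always denotes a facet of $\Delta$ and $\tau$ a facet of $\Delta_h^\vee$. Their primitive outward normals are $n_\sigma\in N$ and $m_\tau\in M$, their relative interiors are $\sigma^\circ$ and $\tau^\circ$, and we put $A^\circ=\bigcup\sigma^\circ$ and $B^\circ=\bigcup\tau^\circ$. The measure $\mu_M$ on $A$ is given on each $\sigma$ by Lebesgue measure, normalized so that $M\cap n_\sigma^\perp$ has covolume one. The unknown in the equation ranges over the class $\mathcal P(\Delta)$ of convex functions $\Psi:N_\bR\to\bR$ whose difference with the support function $n\mapsto\max_{m\in\Delta}\langle m,n\rangle$ is bounded.

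The tangent space of $\tau$ is $m_\tau^\perp$, so subgradients of $\Psi|_{\tau^\circ}$ are elements of $M_\bR/\bR m_\tau$. Write $|\cdot|$ for the Lebesgue measure on this quotient for which $M/\bZ m_\tau$ has covolume one. The Monge-Ampère measure of $\Psi$ on $B^\circ$ is defined facet by facet, in the sense of Aleksandrov:
$$ \MA(\Psi|_{B^\circ})(E)=\left|\partial(\Psi|_{\tau^\circ})(E)\right|\quad\text{for Borel sets } E\subset\tau^\circ. $$
In integral affine coordinates on $\tau$, this is the definition in \cite[Remark~1]{AH}.

Let $\nu$ be a positive Borel measure on $B^\circ$ with the same mass as $\mu_M$. A \emph{transport plan} is a positive measure $\gamma$ on $A\times B$ with marginals $\mu_M$ and $\nu$. It is \emph{optimal} if it minimizes
$$ C(\gamma)=-\int_{A\times B}\langle m,n\rangle\,d\gamma $$
among all transport plans. For $v\in A\cap M$, let $\St(v)$ be the union of the facets of $\Delta$ containing $v$, and let $\tau_v=\{n\in\Delta_h^\vee:\langle v,n\rangle=h(v)\}$.

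\begin{definition}[{\cite[Definition~1]{AH}}]
The triple $(\Delta,h,\nu)$ is \emph{stable} if some optimal transport plan is supported on
$$ S=\bigcup_{v\in A\cap M}\St(v)\times\tau_v. $$
\end{definition}

\begin{theorem}[{\cite[Theorem~1]{AH}}]\label{thm:main}
For a positive Borel measure $\nu$ on $B^\circ$ of mass $\mu_M(A)$, the equation
\begin{equation}\label{eq:MA}
\MA(\Psi|_{B^\circ})=\nu
\end{equation}
has a solution $\Psi\in\mathcal P(\Delta)$ if and only if $(\Delta,h,\nu)$ is stable. The difference of any two solutions is constant on $B$.
\end{theorem}

\begin{remark}\label{rem:uniqueness}
The words ``on $B$'' do not appear in the statement in \cite{AH}. There, elements of $\mathcal P(\Delta)$ are identified with their restrictions to $B$, which are extended back to $N_\bR$ by a double $c$-transform (see \cite[Section~6]{AH}). By Theorem~\ref{thm:main}, these canonical extensions of two solutions differ by a constant on all of $N_\bR$. For arbitrary extensions in $\mathcal P(\Delta)$ this is false, as Example~\ref{ex:extension} shows.
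\end{remark}

The proof gives the following addition, by which stability can be tested on any one optimal plan.

\begin{corollary}\label{cor:plan}
If $(\Delta,h,\nu)$ is stable, then there is exactly one optimal transport plan, and it is induced by a map from $A$ to $B$.
\end{corollary}

The link between \eqref{eq:MA} and optimal transport was found by Hultgren, Jonsson, Mazzon and McCleerey \cite{HJMM}, who treated symmetric measures on the boundary of a simplex. Li \cite{LiToric} solved the equation for Lebesgue measure under a condition on the vertices of $\Delta$ and its dual, and Delcroix and Hultgren \cite{DH} proved stability for reflexive Weyl polytopes. For recent work in more general settings, see \cite{LiVal,APW}. The only earlier proof of Theorem~\ref{thm:main} known to us is the original one, which occupies Sections~2--7 of \cite{AH} and goes through twelve lemmas.

We retain the overall plan of \cite[Section~7]{AH}, which is to write the Monge-Ampère measure as a push-forward of $\mu_M$ and compare total masses. Lemma~\ref{lem:star} below is also known, see \cite[Proposition~2.2]{Nill}, \cite[Section~2]{AH} and \cite[Lemmas~2.5 and~2.21]{LiToric}. The simplifications are the following.
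\begin{itemize}
\item The central point is to show that a subgradient of $\Psi|_{\tau^\circ}$ comes from a point of $\St(m_\tau)$ which supports $\Psi$ on all of $B$ (Lemma~\ref{lem:lift}). The earlier arguments first lift the subgradient to the star and then propagate the supporting inequality from $\tau$ to $B$. In \cite[Lemma~9]{AH} this takes compatible pairs of charts, a projection property of $\Delta_h^\vee$, and a convexity result across the lower dimensional faces of $B$. Li \cite[Proposition~2.13]{LiToric} has a chart-free argument, for functions which are $c$-transforms, in which points of $B$ are projected to the hyperplane of $\tau$. We begin instead with a Hahn-Banach extension, so that the inequality is global from the start and nothing needs to be propagated. It only remains to move along $m_\tau$, a device taken from \cite[Lemmas~8 and~10]{AH} and \cite[Lemma~2.9]{LiToric}.
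\item In \cite[Lemma~12]{AH} the transport map is constructed from a second comparison of gradients, on the facets of $\Delta$. We only need a partially defined map, and for this a single linear inequality suffices.
\item Uniqueness is proved in \cite[Lemma~11]{AH} and \cite[Theorem~2.15]{LiToric} by studying the dual functional along segments, which requires knowing that the $c$-convex functions form a convex set. We use instead the standard observation that two solutions must share an optimal plan.
\end{itemize}
No result from these papers is used below. Besides elementary measure theory and calculus, we rely on three textbook results, stated as Facts~\ref{fact:HB}, \ref{fact:diff} and~\ref{fact:K}.

\subsection*{Outline}
Section~\ref{sec:polytopes} records what we need from reflexivity. In Section~\ref{sec:gradient} we express the Monge-Ampère measure of any $\Psi\in\mathcal P(\Delta)$ as a push-forward. Section~\ref{sec:OT} recalls Kantorovich duality, and Section~\ref{sec:MA} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:plan}. The example in Section~\ref{sec:example} concerns Remark~\ref{rem:uniqueness} and is not part of the proof.

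\section{Reflexive Polytopes}\label{sec:polytopes}
Since $\Delta$ is reflexive, it is cut out by the inequalities $\langle m,n_\sigma\rangle\leq 1$. For $v\in\Delta\cap M$ the number $\langle v,n_\sigma\rangle$ is therefore an integer which is at most one, and
\begin{equation}\label{eq:reflexive}
\langle v,n_\sigma\rangle>0\iff\langle v,n_\sigma\rangle=1\iff v\in\sigma.
\end{equation}
A non-zero $v$ pairs positively with some $n_\sigma$, so it lies in $A$ and is primitive. Consequently each normal $m_\tau$ belongs to $A\cap M$, and $\tau_v$ meets $\tau^\circ$ exactly when $v=m_\tau$. The part of $S$ lying over $B^\circ$ is thus
$$ S^\circ=\bigcup_\tau\St(m_\tau)\times\tau^\circ. $$
As $S$ is closed and $\nu$ lives on $B^\circ$, a transport plan is supported on $S$ if and only if it is concentrated on $S^\circ$.

Let $\pi_\tau:M_\bR\to M_\bR/\bR m_\tau$ be the quotient map.

\begin{lemma}\label{lem:star}
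A point $m\in\Delta$ lies in $\St(m_\tau)$ if and only if $m+tm_\tau\notin\Delta$ for all $t>0$. Moreover, $|\pi_\tau(F)|=\mu_M(F)$ for every $\mu_M$-measurable set $F\subset\St(m_\tau)$.
\end{lemma}
\begin{proof}
The ray from $m$ in the direction $m_\tau$ leaves $\Delta$ immediately if and only if $m$ lies on a facet $\sigma$ with $\langle m_\tau,n_\sigma\rangle>0$. By \eqref{eq:reflexive} these are the facets containing $m_\tau$, which proves the first claim.

In particular $\pi_\tau$ is injective on $\St(m_\tau)$, so for the second claim we may assume that $F$ lies in a single facet $\sigma\ni m_\tau$. Then $\langle m_\tau,n_\sigma\rangle=1$ gives $M=\bZ m_\tau\oplus(M\cap n_\sigma^\perp)$. Hence $\pi_\tau$ maps $M\cap n_\sigma^\perp$ isomorphically onto $M/\bZ m_\tau$, and so it matches the two normalized measures.
\end{proof}

\section{The c-gradient}\label{sec:gradient}
We will use two properties of a convex function $f:V\to\bR$ on a finite dimensional real vector space.

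\begin{fact}[Hahn-Banach; {\cite[Theorem~23.9]{Rockafellar}}]\label{fact:HB}
If $H\subset V$ is an affine subspace and $x\in H$, then every subgradient of $f|_H$ at $x$ is the restriction of a subgradient of $f$ at $x$.
\end{fact}

\begin{fact}[{\cite[Theorem~25.5]{Rockafellar}}]\label{fact:diff}
The function $f$ is differentiable almost everywhere.
\end{fact}

Throughout this section $\Psi\in\mathcal P(\Delta)$ is arbitrary. Its $c$-transform
$$ \Psi^c(m)=\max_{n\in B}\big(\langle m,n\rangle-\Psi(n)\big) $$
is convex and Lipschitz on $M_\bR$. The graph of its $c$-gradient is the compact set
$$ \Gamma_\Psi=\{(m,n)\in A\times B:\Psi^c(m)+\Psi(n)=\langle m,n\rangle\}. $$
In other words, a pair $(m,n)\in A\times B$ lies in $\Gamma_\Psi$ when $n$ maximizes $\langle m,\cdot\rangle-\Psi$ over $B$.

\begin{lemma}\label{lem:lift}
For every $n\in\tau^\circ$,
$$ \partial(\Psi|_{\tau^\circ})(n)=\pi_\tau\big(\{m\in\St(m_\tau):(m,n)\in\Gamma_\Psi\}\big). $$
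\end{lemma}
\begin{proof}
If $n$ maximizes $\langle m,\cdot\rangle-\Psi$ over $B$, then it does so over $\tau^\circ$. This gives the inclusion $\supset$.

Conversely, let $\xi\in\partial(\Psi|_{\tau^\circ})(n)$. By convexity, $\xi$ is also a subgradient at $n$ of the restriction of $\Psi$ to the affine hyperplane containing $\tau$. Fact~\ref{fact:HB} gives $m_0\in\pi_\tau^{-1}(\xi)$ such that $n$ maximizes $\langle m_0,\cdot\rangle-\Psi$ over all of $N_\bR$. For each $\sigma$ we have $\Psi(sn_\sigma)=s+O(1)$ as $s\to+\infty$, which forces $\langle m_0,n_\sigma\rangle\leq 1$. So $m_0\in\Delta$.

Put $m=m_0+tm_\tau$, where $t\geq 0$ is the largest number for which this point is in $\Delta$. Then $\pi_\tau(m)=\xi$, and $m\in\St(m_\tau)$ by Lemma~\ref{lem:star}. The point $n$ maximizes both $\langle m_0,\cdot\rangle-\Psi$ and $t\langle m_\tau,\cdot\rangle$ over $B$. It therefore maximizes their sum, that is, $(m,n)\in\Gamma_\Psi$.
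\end{proof}

By Fact~\ref{fact:diff}, applied on each facet, we may fix a Borel set $R_\Psi\subset A^\circ$ of full $\mu_M$-measure at whose points $\Psi^c|_{A^\circ}$ is differentiable. If $m\in R_\Psi\cap\sigma$ and $(m,n)\in\Gamma_\Psi$, then $\Psi^c-\langle\cdot,n\rangle$ attains its minimum $-\Psi(n)$ at $m$. Hence
\begin{equation}\label{eq:differential}
d(\Psi^c|_{\sigma^\circ})(m)=n\bmod\bR n_\sigma.
\end{equation}

\begin{lemma}\label{lem:map}
The set $\Gamma_\Psi\cap S^\circ\cap(R_\Psi\times B)$ is the graph of a Borel map $T_\Psi:D_\Psi\to B^\circ$, defined on a Borel set $D_\Psi\subset R_\Psi$, and
$$ \MA(\Psi|_{B^\circ})=(T_\Psi)_\#\big(\mu_M|_{D_\Psi}\big). $$
\end{lemma}
\begin{proof}
Let $(m,n)$ belong to this set, with $m\in\sigma^\circ$ and $n\in\tau^\circ$. Since $m\in\St(m_\tau)$ and $\sigma$ is the only facet containing $m$, we have $\langle m_\tau,n_\sigma\rangle=1$. If also $(m,n')\in\Gamma_\Psi$, then \eqref{eq:differential} gives $n'=n+tn_\sigma$ for some $t\in\bR$, and
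\begin{equation}\label{eq:sign}
t=\langle m_\tau,n'-n\rangle=\langle m_\tau,n'\rangle-h(m_\tau)\leq 0.
\end{equation}
When $(m,n')$ lies in $S^\circ$ as well, we can exchange $n$ and $n'$ to get $t=0$. So the set is the graph of a map $T_\Psi$, whose domain we call $D_\Psi$. For closed $K\subset B$, the set $T_\Psi^{-1}(K)$ is the intersection of $R_\Psi$ with the projection to $A$ of $\Gamma_\Psi\cap S^\circ\cap(A\times K)$. This projection is a countable union of compact sets, so $D_\Psi$ and $T_\Psi$ are Borel.

Now let $E\subset\tau^\circ$ be a Borel set and put
$$ F=\{m\in\St(m_\tau):(m,n)\in\Gamma_\Psi\text{ for some }n\in E\}. $$
Then $F\cap R_\Psi=T_\Psi^{-1}(E)$, so $F$ differs from $T_\Psi^{-1}(E)$ by a null set. Lemma~\ref{lem:lift} and Lemma~\ref{lem:star} give
$$ \left|\partial(\Psi|_{\tau^\circ})(E)\right|=|\pi_\tau(F)|=\mu_M(F)=\mu_M\big(T_\Psi^{-1}(E)\big). \qedhere $$
\end{proof}

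\section{Optimal Transport Plans}\label{sec:OT}
We need Kantorovich duality for a continuous cost on a product of compact spaces, in the following form.

\begin{fact}[{\cite[Theorem~5.10]{Villani}}]\label{fact:K}
There are continuous functions $f$ on $A$ and $g$ on $B$ such that $f(m)+g(n)\geq\langle m,n\rangle$ on $A\times B$, with equality $\gamma$-almost everywhere for every optimal transport plan $\gamma$.
\end{fact}

In our notation it has the following standard consequence.

\begin{lemma}\label{lem:OT}
\leavevmode
\begin{enumerate}
\item[(a)] There is $\Psi\in\mathcal P(\Delta)$ such that every optimal plan is concentrated on $\Gamma_\Psi$.
\item[(b)] Let $\Psi\in\mathcal P(\Delta)$. If some transport plan is concentrated on $\Gamma_\Psi$, then a transport plan is optimal if and only if it is concentrated on $\Gamma_\Psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take $f$ and $g$ from Fact~\ref{fact:K} and set $\Psi(n)=\max_{m\in A}(\langle m,n\rangle-f(m))$ for $n\in N_\bR$. This function is in $\mathcal P(\Delta)$ because $f$ is bounded. We have $\Psi\leq g$ on $B$ and $\Psi^c\leq f$ on $A$. So
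$$ \langle m,n\rangle\leq\Psi^c(m)+\Psi(n)\leq f(m)+g(n) $$
on $A\times B$, with equality throughout almost everywhere for every optimal plan.

For (b), note that every transport plan $\gamma$ satisfies
$$ C(\gamma)+\int_A\Psi^c\,d\mu_M+\int_B\Psi\,d\nu=\int_{A\times B}\big(\Psi^c(m)+\Psi(n)-\langle m,n\rangle\big)\,d\gamma. $$
The right hand side is non-negative, and it vanishes exactly when $\gamma$ is concentrated on $\Gamma_\Psi$.
\end{proof}

\section{Monge-Ampère Equation}\label{sec:MA}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\Psi\in\mathcal P(\Delta)$ solves \eqref{eq:MA}. By Lemma~\ref{lem:map}, $T_\Psi$ pushes $\mu_M|_{D_\Psi}$ forward to $\nu$. Since $\nu$ has mass $\mu_M(A)$, the set $D_\Psi$ has full measure, and
$$ \gamma_\Psi=(\id,T_\Psi)_\#\mu_M $$
is a transport plan. It is concentrated on $\Gamma_\Psi\cap S^\circ$, so it is optimal by Lemma~\ref{lem:OT}(b), and $(\Delta,h,\nu)$ is stable.

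Suppose conversely that $\gamma$ is an optimal plan concentrated on $S^\circ$, and take $\Psi$ from Lemma~\ref{lem:OT}(a). Then $\gamma$ is concentrated on $\Gamma_\Psi$. It is also concentrated on $R_\Psi\times B$, since its first marginal is $\mu_M$. It is therefore concentrated on the graph of $T_\Psi$, and for every Borel set $E\subset B^\circ$,
$$ \nu(E)=\gamma(A\times E)=\gamma\big(T_\Psi^{-1}(E)\times B\big)=\mu_M\big(T_\Psi^{-1}(E)\big). $$
By Lemma~\ref{lem:map}, this is \eqref{eq:MA}.

Finally, let $\Psi_0$ and $\Psi_1$ be solutions. By the first paragraph, $\gamma_{\Psi_0}$ is optimal and $\Gamma_{\Psi_1}$ carries a transport plan. Lemma~\ref{lem:OT}(b) then shows that $(m,T_{\Psi_0}(m))\in\Gamma_{\Psi_0}\cap\Gamma_{\Psi_1}$ for almost every $m\in A$. By \eqref{eq:differential}, the Lipschitz function $\Psi_0^c-\Psi_1^c$ has vanishing differential almost everywhere on each facet of $\Delta$. Hence it is constant on each facet, and thus on the connected set $A$.

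It remains to recover $\Psi_i$ from $\Psi_i^c$. A convex function has a subgradient at each interior point of its domain, so Lemma~\ref{lem:lift} provides, for each $n\in B^\circ$, a point $m\in A$ with $(m,n)\in\Gamma_{\Psi_i}$. This means that
$$ \Psi_i(n)=\max_{m\in A}\big(\langle m,n\rangle-\Psi_i^c(m)\big),\qquad i=0,1. $$
So $\Psi_0-\Psi_1$ is constant on $B^\circ$, and by continuity on $B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plan}]
Let $\Psi$ be a solution and $\gamma$ any optimal plan. By Lemma~\ref{lem:OT}(b), $\gamma$ is concentrated on $\Gamma_\Psi\cap(D_\Psi\times B)$. If $(m,n)$ is in this set and $m\in\sigma$, then \eqref{eq:sign} gives $n=T_\Psi(m)+tn_\sigma$ with $t\leq 0$. Hence $\langle m,n\rangle=\langle m,T_\Psi(m)\rangle+t$, and integration yields
$$ \int t\,d\gamma=C(\gamma_\Psi)-C(\gamma)=0. $$
Thus $n=T_\Psi(m)$ holds $\gamma$-almost everywhere, that is, $\gamma=\gamma_\Psi$.
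\end{proof}

\begin{remark}
The integrality of $h$ was never used. Theorem~\ref{thm:main} and Corollary~\ref{cor:plan} therefore hold for real valued height functions as well.
\end{remark}

\section{An Example}\label{sec:example}
Equation \eqref{eq:MA} only involves the restriction of $\Psi$ to $B$, and this restriction does not determine $\Psi$.

\begin{example}\label{ex:extension}
Let $M=\bZ^2$, $\Delta=[-1,1]^2$, and $h(m)=1$ for $m\neq 0$. Then $\mu_M(A)=8$ and $\Delta_h^\vee=\{|x|+|y|\leq 1\}$. The functions
$$ \Psi_0(x,y)=\max\left\{|x|,\,|y|,\,|x|+|y|-\tfrac12\right\}\quad\text{and}\quad\Psi_1=\max\left\{\Psi_0,\tfrac12\right\} $$
belong to $\mathcal P(\Delta)$, and both restrict to $\max\{|x|,|y|\}$ on $B$. In an integral affine coordinate $s\in[0,1]$ on any edge of $B$, this restriction is $\max\{s,1-s\}$. So both functions solve \eqref{eq:MA} for the measure $\nu$ which gives mass $2$ to each of the four midpoints of the edges. However, $\Psi_1-\Psi_0$ equals $0$ on $B$ and $\frac12$ at the origin.
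\end{example}

\end{document}
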